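\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{remark}[Theo]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\adj}{adj}

\title{Computing Minimal Polynomials of Matrices in Polylogarithmic Depth
and Nearly Matrix Multiplication Work}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm for the minimal polynomial, and all other
invariant factors, of an $n\times n$ matrix over an arbitrary field. It has
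polylogarithmic depth, and its total work is that of matrix multiplication up
to logarithmic factors. Previously these two bounds were reached together only
by randomised algorithms. Over formally real fields the algorithm is uniform.
Over other fields it reads a table of $O(n^2\log n)$ field elements that does
not depend on the matrix. With probability at least $1-2^{-n}$, a random table
works for all matrices simultaneously, and no table leads to a wrong answer.
The proof rests on a bound, valid in every characteristic, for the dimension of
the variety of nilpotent pencils.
\end{abstract}

\section{Introduction}

Let $\F$ be a field and $M\in\F^{n\times n}$. For finite $\F$, Neunh\"offer and
Praeger \cite[Theorem~1.1]{NP} compute the minimal polynomial of $M$ by a Monte
Carlo algorithm. For a fixed error probability and large $n$ they need fewer
than $7n^3$ field operations, one polynomial factorisation and up to $n$ random
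vectors.

The number of operations can be lowered almost to that of matrix
multiplication, even deterministically, but the deterministic algorithms that
do so are sequential. Fast parallel algorithms have had either to make random
choices for each input or to perform more operations, by a factor that is a
power of $n$. This paper shows that neither is necessary.

The \emph{work} of an algorithm is its total number of operations, and its
\emph{depth} is the length of the longest chain of operations that depend on
one another. Fix $\theta$ with $2<\theta\le3$ such that a recursive bilinear
algorithm multiplies $n\times n$ matrices over $\F$ with work $O(n^\theta)$ and
depth $O(\log n)$. Any $\theta$ above the exponent $\omega$ of matrix
multiplication will do, for example $\theta=2.38$.

\begin{Theo}\label{main}
For every field $\F$ and every $n\ge2$ there is a table of $O(n^2\log n)$
elements of $\F$ with which the deterministic Algorithm~\ref{alginv} computes
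the minimal polynomial and all invariant factors of every
$M\in\F^{n\times n}$, with
\[
\text{work } O(n^\theta\log^5 n)\qquad\text{and}\qquad\text{depth } O(\log^7 n).
\]
No polynomial is factorised into irreducibles, and the implied constants depend
only on the multiplication algorithm. Moreover:
\begin{itemize}
\item[(a)] With probability at least $1-2^{-n}$, a random table works for all
$M$ simultaneously. With any other table the algorithm either answers correctly
or reports failure.
\item[(b)] If $|\F|\ge1024n^2$, then the table has $O(n^2)$ entries, the work
is $O(n^\theta\log^3n)$ and the depth is $O(\log^6n)$.
\item[(c)] If $\F$ is formally real, for instance $\mathbb Q$ or $\mathbb R$,
then no table is needed, the work is $O(n^\theta\log^2n)$ and the depth is
$O(\log^5n)$.
\end{itemize}
\end{Theo}

Thus work $O(n^{\omega+\varepsilon})$ and polylogarithmic depth suffice for
every $\varepsilon>0$. Over infinite fields the exponent $\omega$ cannot be
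lowered, because the invariant factors give the determinant
\cite[Section~16.4]{BCS}. Outside case~(c) the deterministic algorithm is
\emph{non-uniform}: we do not know an efficient deterministic construction of
the table (see Section~\ref{notable}). The result is asymptotic, and unlike
\cite{NP} it makes no claim to practical efficiency.

The main difficulty is to compute ranks. A randomised rank algorithm typically
needs one determinant to be non-zero, so once its random choices are frozen it
fails on a hypersurface of inputs. We use instead the polynomial
$\det(xI-Z-tG)$, where $Z$ is a nilpotent Jordan block and $G$ is an $m\times m$
compression of the input. We ask only that its degree in $t$ should exceed
$m/2$. This fails only if about $m^2/8$ coefficients vanish, and these
conditions turn out to be independent. A few such tests therefore impose more
conditions than the input has parameters, while each test costs only as much as
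a matrix multiplication.

\subsection{Other algorithms in the light of work and depth}

Storjohann \cite{St} computes the Frobenius form deterministically with
$O(n^\theta\log n\log\log n)$ operations, and Neiger, Pernet and Villard
\cite{NPV} reduce this to $O(n^\theta(\log\log n)^2)$. Over large fields Pernet
and Storjohann \cite{PSt} obtain $O(n^\theta)$ by a Las Vegas algorithm. These
bounds have fewer logarithmic factors than ours, but the algorithms rely on
sequential elimination.

Deterministic algorithms of polylogarithmic depth go back to Csanky \cite{Cs}
and Berkowitz \cite{Be} for the characteristic polynomial, and to Mulmuley
\cite{Mu} for the rank over any field. Villard \cite{Vi97} gave one for the
Frobenius form. In all of them the work exceeds $n^\theta$ by a power of $n$.
For example, the improvement of Csanky's algorithm by Preparata and Sarwate
\cite{PS} needs about $n^{\theta+1/2}$ operations.

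With randomisation, polylogarithmic depth and work $n^\theta(\log n)^{O(1)}$
were achieved by Kaltofen and Pan \cite{KP} for linear systems, by Eberly
\cite{Eb} for independent subsets, and by Giesbrecht \cite{Gi} for the minimal
polynomial and the Frobenius form. Giesbrecht's result is the closest to
Theorem~\ref{main}. Adleman's argument \cite{Ad} replaces random choices by a
table, but over $\F_q$ it requires a failure probability below $q^{-n^2}$.
Reaching this by repetition multiplies the work by about $n^2$. To our
knowledge the bounds of Theorem~\ref{main} are new even for the rank of a
matrix over $\F_2$, and even among non-uniform algorithms.

We build on two further lines of work. The first is Villard's recent
division-free computation of the characteristic polynomial with $O(n^\theta)$
operations \cite{Vi26}, which does not address depth. That paper also reports
an independent construction, obtained by Giesbrecht with an AI system, that
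uses a nilpotent base matrix and Newton iteration. Section~\ref{pencil} follows
these schemes, and what it adds is the depth bound.

The second is the theorem of Charbonnel and Moreau \cite{CM} on the dimension
of the nilpotent bicone, together with its consequences in \cite{Mo}. These
contain Proposition~\ref{bicone} and Corollary~\ref{codim} over $\mathbb C$.
We need all characteristics, and give a direct proof in the spirit of Laumon's
treatment of the global nilpotent cone \cite{La}. The passage from a dimension
count to a test set valid for all inputs is an idea of Heintz and Schnorr
\cite{HS}.

\subsection{Outline of the paper}

Sections~\ref{notation} and~\ref{basic} fix notation and collect standard
tools. Section~\ref{pencil} computes $\det(xI-Z-tG)$, and Section~\ref{prob}
proves that almost all tables are good. In Section~\ref{geninv} a good table is
used to do linear algebra with singular matrices. Section~\ref{ordpoly} applies
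this to order polynomials, and Section~\ref{minpoly} contains the main
algorithm. Section~\ref{notable} treats formally real fields and states what
remains open.

\section{Notation}\label{notation}

A \emph{field operation} is an addition, subtraction, multiplication, division
or test for zero. Algorithms run on a parallel random access machine with
concurrent reads, on which a field operation or an operation on
$O(\log n)$-bit integers has unit cost. Logarithms are to base $2$.

Matrices act on row vectors from the right, and $e_1,e_2,\dots$ is the standard
basis. A matrix $M\in\F^{k\times k}$ turns $\F^k$ into an $\F[x]$-module
isomorphic to $\bigoplus_i\F[x]/(f_i)$, where the $f_i$ are monic and
$f_{i+1}\mid f_i$. These are the \emph{invariant factors} of $M$, and we extend
their list by ones when convenient. The minimal polynomial is $f_1$ and the
characteristic polynomial is $\chi_M=\prod_if_i$. Eigenvalues are taken in an
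algebraic closure $\K$ of $\F$ and counted with algebraic multiplicity.

Let $Z_m$ be the $m\times m$ matrix with ones in the positions $(i,i+1)$ and
zeros elsewhere. For an $m\times m$ matrix $G$ put
\[
\Phi_G(x,t):=\det(xI-Z_m-tG).
\]
For a Laurent series $F$ in $x^{-1}$ we write $[F]_+$ for its polynomial part.
Inside an identity of such series, $O(x^{-j})$ stands for terms of degree at
most $-j$.

\section{Complexity bounds for basic algorithms}\label{basic}

\begin{Prop}[Polynomial arithmetic]\label{products}
The following can be done without divisions or tests.
\begin{itemize}
\item[(a)] Two $m\times m$ matrices whose entries have degree at most $d$ in
each of two variables can be multiplied with work $O(m^\theta d^2\log^2 2d)$
and depth $O(\log 2md)$.
\item[(b)] The first $h$ terms of the inverse of a matrix power series with
constant term $I$ can be found with $O(\log 2h)$ products of series truncated
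to $h$ terms.
\item[(c)] For univariate polynomials of degree at most $d$, multiplication and
division with remainder by a monic polynomial take work $O(d\log^3 2d)$ and
depth $O(\log^2 2d)$.
\end{itemize}
\end{Prop}

\begin{proof}
Cantor and Kaltofen \cite{CK} multiply polynomials of degree $h$ with work
$O(h\log^2 2h)$ and depth $O(\log 2h)$. For (a), run the bilinear matrix
multiplication algorithm on the polynomial entries and use Kronecker
substitution. Parts (b) and (c) follow by Newton iteration.
\end{proof}

\begin{Prop}[Partial derivatives \cite{BS,KS}]\label{derivatives}
If a division-free straight-line program computes a polynomial with work $w$
and depth $\delta$, then all first partial derivatives of that polynomial can
be computed with work $O(w)$ and depth $O(\delta+\log w)$.
\end{Prop}

\section{Computing the characteristic polynomial of a pencil}\label{pencil}

In this section $n$ is a power of two, $G\in\F^{n\times n}$ and $L:=Z_n+tG$.
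For a factorisation $n=md$, let $X_d$ be the $m\times n$ matrix with rows
$e_1,e_{d+1},\dots,e_{n-d+1}$, and let $Y_d$ be the $n\times m$ matrix with
columns $e_d^T,e_{2d}^T,\dots,e_n^T$. Put
\[
H_d:=\sum_{j\ge0}X_dL^jY_d\,x^{-j-1},
\]
and let $\bar H_d$ be the sum of the terms with $j<2d$. Direct inspection gives
the following facts.
\begin{itemize}
\item[(H1)] The term of index $j$ has degree at most $j$ in $t$.
\item[(H2)] If $d\mid d'\mid n$, then $H_{d'}$ is a submatrix of $H_d$.
\item[(H3)] Modulo $t$ we have $\bar H_d=x^{-d}I+x^{-2d}Z_m$.
\item[(H4)] Modulo $t$, the blocks $X_dL^j$ for $0\le j<d$, placed one above
another, form a permutation matrix. So do the blocks $L^jY_d$, placed side by
side. Both matrices are therefore invertible modulo every power of $t$.
\end{itemize}

As in \cite{Vi26}, we pass from $\bar H_d$ to $\bar H_{d'}$ by writing $H_d$ as
a matrix fraction modulo a power of $t$. By (H1), a small power is enough.

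\begin{algorithm}[ht]
\caption{\quad\textsc{Fraction}}\label{algfrac}
\begin{algorithmic}
\STATE \textbf{Input:} $\bar H_d$ and a power of two $\sigma\ge2d$.
\STATE \textbf{Output:} $m\times m$ matrices $D,N$ over $(\F[t]/(t^\sigma))[x]$,
as in Proposition~\ref{propfrac}.
\STATE $\Gamma:=\begin{pmatrix}x^{-d}I&x^d\bar H_d\\0&x^dI\end{pmatrix}$,\qquad
$P:=\begin{pmatrix}x^dI-Z_m&-I\\I&0\end{pmatrix}$
\STATE $Q:=(P\Gamma)^{-1}$ modulo $t$ and $x^{-2d-1}$
\FOR{$s=1,2,4,\dots,\sigma/2$}
\STATE $E:=[P\Gamma]_+-I$ modulo $t^{2s}$
\STATE $P:=(I-[EQ]_+)P$ modulo $t^{2s}$
\STATE $Q:=(2I-QP\Gamma)Q$ modulo $t^{2s}$ and $x^{-2d-1}$
\ENDFOR
\STATE \textbf{return} $D,N$, where $(D,\,-N)$ is the first block row of $P$
\end{algorithmic}
\end{algorithm}

\begin{Prop}[Correctness and complexity of Algorithm~\ref{algfrac}]
\label{propfrac}
The matrix $D=\sum_jD_jx^j$ is monic of degree $d$, and modulo $t^\sigma$
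\[
\sum_{j=0}^dD_jX_dL^j=0\qquad\text{and}\qquad DH_d=N.
\]
The algorithm uses $O(\log\sigma)$ products of $2m\times2m$ matrices with
degrees $O(\sigma)$ in both variables.
\end{Prop}

\begin{proof}
We claim that on entering the loop with the value $s$ we have
\begin{equation}\label{invariant}
P\Gamma=I+O(x^{-1})\quad\text{and}\quad QP\Gamma=I+O(x^{-2d-1})
\qquad\text{modulo }t^s.
\end{equation}
For $s=1$ this holds because, by (H3),
$P\Gamma\equiv I+x^{-d}\left(\begin{smallmatrix}-Z_m&-Z_m^2\\I&Z_m\end{smallmatrix}\right)$
modulo $t$. The matrix
$\Gamma^{-1}=\left(\begin{smallmatrix}x^dI&-x^d\bar H_d\\0&x^{-d}I\end{smallmatrix}\right)$
has degree $d$ in $x$, and $P$ is reduced modulo $t^s$. Hence
\eqref{invariant} forces $\deg_xP\le d$, and so $\deg_xE\le2d$.

Assume \eqref{invariant}. Then $t^s$ divides $E$, so modulo $t^{2s}$
\[
[EQ]_+P\Gamma=EQP\Gamma+O(x^{-1})=E+O(x^{-1}).
\]
Since $P\Gamma=I+E+O(x^{-1})$, the new matrix $P'$ satisfies
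$P'\Gamma=I+O(x^{-1})$ modulo $t^{2s}$. Also $P'\equiv P$ modulo $t^s$, and
before truncation the new matrix $Q'$ satisfies
$I-Q'P'\Gamma=(I-QP'\Gamma)^2$. This proves \eqref{invariant} for $2s$. The
degree bounds also give the statement about the cost.

Now work modulo $t^\sigma$. The first block row of $P\Gamma=I+O(x^{-1})$ says
that $D$ is monic of degree $d$ and that $D\bar H_d-N=O(x^{-d-1})$. As
$H_d-\bar H_d=O(x^{-2d-1})$, we get $DH_d-N=O(x^{-d-1})$. Put
$\Delta:=\sum_jD_jX_dL^j$. For $i\ge0$ the coefficient of $x^{-i-1}$ in $DH_d$
is $\Delta L^iY_d$. It vanishes for $i<d$, so $\Delta=0$ by (H4). Hence it
vanishes for all $i$, and $DH_d=N$.
\end{proof}

Put $\gamma:=(\theta-2)/4$. To keep the depth small we let $d$ grow to about
$d^{1+\gamma}$ at each step.

\begin{algorithm}[ht]
\caption{\quad\textsc{PencilCharPoly}}\label{algpencil}
\begin{algorithmic}
\STATE \textbf{Input:} $G\in\F^{n\times n}$, with $n$ a power of two.
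\STATE \textbf{Output:} $\Phi_G$.
\STATE $d:=1$,\quad $\bar H_1:=x^{-1}I+x^{-2}L$
\WHILE{$d<n$}
\STATE $d':=$ the smaller of $n$ and the least power of two exceeding
$d^{1+\gamma}$
\STATE $(D,N):=\textsc{Fraction}(\bar H_d,2d')$
\STATE expand $D^{-1}N$ down to the term in $x^{-2d'}$, modulo $t^{2d'}$
\STATE extract the submatrix $\bar H_{d'}$ and set $d:=d'$
\ENDWHILE
\STATE \textbf{return} the polynomial $D$ from $\textsc{Fraction}(\bar H_n,2n)$
\end{algorithmic}
\end{algorithm}

\begin{Prop}[Correctness and complexity of Algorithm~\ref{algpencil}]
\label{proppencil}
Algorithm~\ref{algpencil} is a division-free straight-line program that
computes $\Phi_G$ with work $O(n^\theta)$ and depth $O(\log^2 2n)$.
\end{Prop}

\begin{proof}
By Proposition~\ref{propfrac} and (H2), each pass finds $\bar H_{d'}$ modulo
$t^{2d'}$, which by (H1) determines it exactly. In the last line $m=1$. Modulo
$t^{2n}$ we then have $e_1D(L)=0$, and the vectors $e_1L^j$ with $j<n$ form a
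basis by (H4). So $L$ is similar to the companion matrix of $D$, and
$\Phi_G\equiv D$. Since $\deg_t\Phi_G\le n$, the output is correct.

We always have $d'\le2d^{1+\gamma}$. By Propositions~\ref{products}
and~\ref{propfrac}, the pass that starts at $d$ has work
\[
O\bigl((n/d)^\theta d^{2+2\gamma}\log^3 2d\bigr)
=O\bigl(n^\theta d^{-2\gamma}\log^3 2d\bigr)
\]
and depth $O(\log 2d\,\log 2n)$. The same bounds, with $d=n$, hold for the last
line. The values of $d$ are distinct powers of two, so the work sums to
$O(n^\theta)$. Apart from the first and last steps, $\log d$ grows by a factor
of at least $1+\gamma$ each time, so the depth sums to $O(\log^2 2n)$.
\end{proof}

\begin{Cor}[Characteristic polynomials and evaluation]\label{eval}
For $M\in\F^{k\times k}$ and $f\in\F[x]$ of degree $O(k)$, both $\chi_M$ and
$f(M)$ can be computed with work $O(k^\theta)$ and depth $O(\log^2 2k)$.
\end{Cor}

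\begin{proof}
Pad $M$ with zeros so that $k$ is a power of two. Then
$\chi_M=\sum_j\chi_jx^j$ equals $\Phi_{M-Z_k}(x,1)$. The matrix $f(M)$ is the
coefficient of $x^{-1}$ in
\[
f(x)(xI-M)^{-1}=(f/\chi_M)\adj(xI-M).
\]
Compute the coefficient $c_j$ of $x^{-j-1}$ in $f/\chi_M$, for $0\le j<k$.
Since $\partial\chi_M/\partial M_{ab}=-\adj(xI-M)_{ba}$, we have
$f(M)_{ba}=-\sum_{j<k}c_j\,\partial\chi_j/\partial M_{ab}$. Now apply
Proposition~\ref{derivatives} to $\sum_{j<k}c_j\chi_j$, treating the $c_j$ as
independent inputs.
\end{proof}

\section{Probability estimates using nilpotent pencils}\label{prob}

Our aim here is to show that $\deg_t\Phi_G$ is small only on a set of very
large codimension, and to deduce that one table serves all inputs. All
varieties are over the algebraically closed field $\K$.

\begin{Prop}[Dimension of the variety of nilpotent pencils]\label{bicone}
The variety of pairs $(A,B)$ of $m\times m$ matrices for which $A+tB$ is
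nilpotent over $\K(t)$ has dimension at most $3m(m-1)/2$.
\end{Prop}

\begin{proof}
Let $\LL$ be the function field of an irreducible component, let $(A,B)$ be its
generic point, and put $T:=A+tB$. The dimension of the component equals the
dimension over $\LL$ of the space of $\K$-derivations $\partial$ of $\LL$.
Extend these by $\partial t=0$. The entries of $A$ and $B$ generate $\LL$, so
the $\LL$-linear map $\partial\mapsto\partial T$ is injective. We construct a
vector bundle on the projective line over $\LL$ that has few global sections,
but has every $\partial T$ among them.

\emph{The kernel flag.} Let $\mathfrak g:=\LL(t)^{m\times m}$, let $K_i$ be the
kernel of $T^i$ on $\LL(t)^m$, and let $n_i:=\dim K_i/K_{i-1}$. Put
\[
\mathfrak p:=\{X: K_iX\subseteq K_i\text{ for all }i\},\qquad
\mathfrak u:=\{X: K_iX\subseteq K_{i-1}\text{ for all }i\ge1\},
\]
and $\rho:=\dim\mathfrak u\le m(m-1)/2$. Then
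$\dim\mathfrak p=\rho+\sum n_i^2$ and $m^2=2\rho+\sum n_i^2$. Moreover
$\mathfrak p$ is the orthogonal complement of $\mathfrak u$ for the trace form.
The centraliser of $T$ lies in $\mathfrak p$, and by Frobenius' formula it has
dimension $\sum n_i^2$. Since $[\mathfrak p,T]\subseteq\mathfrak u$, it follows
that
\begin{equation}\label{richardson}
[\mathfrak p,T]=\mathfrak u\qquad\text{and}\qquad\dim[\mathfrak g,T]=2\rho.
\end{equation}

\emph{The bundle.} Let $\mathcal G:=\mathcal O^{m\times m}$ be the trivial
bundle on the projective line with coordinate $t$, so that $T$ is a global
section of $\mathcal G(1)$. Let $\mathcal P$ and $\mathcal U$ be the subbundles
(saturated subsheaves) of $\mathcal G$ with generic fibres $\mathfrak p$ and
$\mathfrak u$. The trace form identifies $\mathcal G/\mathcal P$ with the dual
of $\mathcal U$. Consider the subsheaf
\[
\mathcal S:=[\mathcal G,T]+\mathcal U(1)\subseteq\mathcal G(1).
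\]
By \eqref{richardson} it is a vector bundle of rank $2\rho$ with generic fibre
$[\mathfrak g,T]$. The map $X\mapsto[X,T]$ induces a surjection
$\mathcal G/\mathcal P\to\mathcal S/\mathcal U(1)$. Both sides have rank $\rho$
and the left side is torsion-free, so this is an isomorphism. Therefore
\[
\deg\mathcal S=(\deg\mathcal U+\rho)-\deg\mathcal U=\rho.
\]
Like every bundle on the projective line, $\mathcal S$ splits as a direct sum
$\bigoplus_j\mathcal O(a_j)$. The global sections $[X,T]$ with
$X\in\LL^{m\times m}$ span its generic fibre, so no $a_j$ is negative. Its
space of global sections thus has dimension $\sum_j(a_j+1)=3\rho$.

\emph{The derivatives.} The modules $K_i\cap\LL[t]^m$ are saturated, so
$\LL[t]^m$ has a basis adapted to all of them. Hence $T=P^{-1}T_0P$ with
$P\in\mathrm{GL}_m(\LL[t])$ and $T_0$ strictly block triangular with block
sizes $n_i$. Then
\[
\partial T=P^{-1}(\partial T_0)P-[P^{-1}\partial P,\,T].
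\]
As $\partial T_0$ has the same block shape as $T_0$, the right side is a
section of $\mathcal S$ over the chart $t\ne\infty$. The same argument, applied
to $t^{-1}T$ over $\LL[t^{-1}]$, deals with the chart $t\ne0$. So $\partial T$
is a global section of $\mathcal S$, and the component has dimension at most
$3\rho$.
\end{proof}

Let $c_{j,l}(A,B)$ be the coefficient of $x^{m-j}t^l$ in $\det(xI-A-tB)$, for
$1\le j\le m$ and $0\le l\le j$. It is homogeneous of degree $j-l$ in $A$ and
of degree $l$ in $B$. Let $\kappa_m$ be the number of pairs $(j,l)$ with
$l>m/2$. Then $\kappa_m\ge m^2/8$.

\begin{Cor}[Pencils of small degree]\label{codim}
The variety $\mathcal B_m:=\{G\in\K^{m\times m}:\deg_t\Phi_G\le m/2\}$ has
codimension at least $\kappa_m$.
\end{Cor}

\begin{proof}
There are $m(m+3)/2=2m^2-3m(m-1)/2$ forms $c_{j,l}$, and together they define
the variety of Proposition~\ref{bicone}. It follows that any $h$ of them define
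a variety of codimension at least $h$. Indeed, each of its components contains
the origin, and each remaining form lowers the dimension at the origin by at
most one.

Take the $m$ forms with $l=0$ and the $\kappa_m$ forms with $l>m/2$. Their zero
set has dimension at most $2m^2-m-\kappa_m$. Its fibre over each conjugate $A$
of $Z_m$ is a copy of $\mathcal B_m$, and the conjugacy class of $Z_m$ has
dimension $m^2-m$. Hence $\dim\mathcal B_m\le m^2-\kappa_m$.
\end{proof}

\begin{Lem}[Compressions of a fixed matrix]\label{compress}
Let $A\in\K^{\nu\times\nu}$ have rank $r\ge2m-1$. The pairs
$(U,V)\in\K^{m\times\nu}\times\K^{\nu\times m}$ with $UAV\in\mathcal B_m$ form
a set of codimension at least $\kappa_m$.
\end{Lem}

\begin{proof}
By Corollary~\ref{codim} it suffices to show that every fibre of
$(U,V)\mapsto UAV$ has codimension at least $m^2$. The matrices $U$ with
$\rank UA=m-c$ form a set of codimension $c(r-m+c)$. For each such $U$ the
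linear map $V\mapsto UAV$ has rank $m(m-c)$. The sum of these two numbers is
$m^2+c(r-2m+c)\ge m^2$.
\end{proof}

\begin{Def}[Good tables]\label{deftable}
Let $\nu$ be a power of two. A \emph{table of order $\nu$} consists of matrices
$U\in\F^{128\nu\times\nu}$ and $V\in\F^{\nu\times128\nu}$, and of distinct
non-zero elements $\alpha_1,\dots,\alpha_\nu\in\F$. For each power of two
$m\le\nu$, cut $U$ into blocks $U_{m,i}$ of $m$ consecutive rows and $V$ into
blocks $V_{m,i}$ of $m$ consecutive columns, where $1\le i\le128\nu/m$. The
table is \emph{good} if for every non-zero $A\in\K^{\nu\times\nu}$ there are
$m\le\rank A$ and $i$ such that
\[
\deg_t\Phi_{U_{m,i}AV_{m,i}}>\tfrac18\rank A.
\]
\end{Def}

To count bad tables we use three standard facts about affine varieties
\cite{He,HS}.
\begin{itemize}
\item[(D1)] If a variety is defined by $h$ equations of degree at most $b$,
then the degrees of its irreducible components sum to at most $b^h$.
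\item[(D2)] Passing to the closure of a linear projection increases neither the
degree nor the dimension of an irreducible variety.
\item[(D3)] An irreducible variety of dimension $\delta$ and degree $b$ has at
most $b|S|^\delta$ points with all coordinates in a given finite set $S$.
\end{itemize}

\begin{Prop}[Probability that a table is good]\label{propgood}
Let $S\subseteq\F$ be finite with $|S|\ge64\nu^2$. Choose the entries of $U$
and $V$ independently and uniformly from $S$. Then the table is good with
probability at least $1-2^{-\nu}$.
\end{Prop}

\begin{proof}
Fix $r$ with $1\le r\le\nu$, and let $m$ be the largest power of two with
$2m-1\le r$. Then $m\le r<4m$. A matrix of rank $r$ can be written as $A_1A_2$,
where $A_1$ is $\nu\times r$ and $A_2$ is $r\times\nu$. If the table fails for
this matrix, then, since $r/8<m/2$,
\begin{equation}\label{bad}
U_{m,i}A_1A_2V_{m,i}\in\mathcal B_m\qquad\text{for all }i.
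\end{equation}
This is a system of $h:=128\nu\kappa_m/m\ge16\nu m$ equations of degree at most
$4m$ in $(A_1,A_2,U,V)$.

Let $w$ be the total number of entries of $U$ and $V$. Different values of $i$
involve disjoint sets of these entries. So by Lemma~\ref{compress}, for fixed
$A_1,A_2$ with $\rank A_1A_2=r$, the solutions $(U,V)$ form a set of dimension
at most $w-h$. Consequently each component of the variety \eqref{bad} that
meets the open set $\rank A_1A_2=r$ has dimension at most
\[
2\nu r+w-h\le w-h/2.
\]
Project these components to the space of pairs $(U,V)$. By (D1)--(D3), the
probability that the table fails for some matrix of rank $r$ is at most
\[
(4m)^h|S|^{-h/2}\le2^{-h}\le2^{-16\nu}.
\]
Summing over $r$ gives $\nu2^{-16\nu}\le2^{-\nu}$.
\end{proof}

\section{Computing generalised inverses}\label{geninv}

From now on $\nu$ is the least power of two with $\nu\ge2n$, and we assume that
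a table of order $\nu$ over $\F$ is given. Small fields are dealt with at the
end of Section~\ref{minpoly}. For a $k\times k$ matrix with $k\le\nu$ we use
only the first $k$ columns of $U$ and the first $k$ rows of $V$. This has the
same effect as padding the matrix with zeros.

A \emph{generalised inverse} of $A$ is a matrix $X$ with $AXA=A$.
Algorithm~\ref{alggen} finds one by repeatedly lowering the rank of the
residual $R=A-AXA$, in the manner of Wedderburn's rank reduction. As in
\cite{IMR,Mu}, it detects rank through the non-zero eigenvalues of a product
$BR$. Here, however, a fixed fraction of the rank is enough.

\begin{algorithm}[ht]
\caption{\quad\textsc{GenInverse}}\label{alggen}
\begin{algorithmic}
\STATE \textbf{Input:} $A\in\F^{k\times k}$ with $1\le k\le\nu$.
\STATE \textbf{Output:} A generalised inverse of $A$, or \textsc{Fail}.
\STATE $X:=0$
\FOR{$j=1$ to $2+6\lceil\log k\rceil$}
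\STATE $R:=A-AXA$;\quad \textbf{if} $R=0$ \textbf{then return} $X$
\STATE in parallel, compute $\Phi_{U_{m,i}RV_{m,i}}$ for all powers of two
$m\le k$ and all $i$
\STATE choose the first pair $(m,i)$ for which the degree $s$ in $t$ is largest
\STATE \textbf{if} $s=0$ \textbf{then return} \textsc{Fail}
\STATE $\alpha:=$ the first of $\alpha_1,\dots,\alpha_m$ that is not a root of
the coefficient of $t^s$
\STATE $B:=V_{m,i}(\alpha I-Z_m)^{-1}U_{m,i}$
\STATE compute $\chi_{BR}=x^{k-s}g$
\STATE $u:=g^{-1}$ modulo $x^k$,\quad $h:=(1-ug)/x$,\quad $Y:=h(BR)\,B$
\STATE $X:=X+(I-XA)Y(I-AX)$
\ENDFOR
\STATE \textbf{return} \textsc{Fail}
\end{algorithmic}
\end{algorithm}

\begin{Prop}[Correctness and complexity of Algorithm~\ref{alggen}]
\label{propgen}
Any matrix returned by Algorithm~\ref{alggen} is a generalised inverse of $A$.
If the table is good, the algorithm never fails. It has work
$O(nk^{\theta-1}\log n)$ and depth $O(\log^3n)$.
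\end{Prop}

\begin{proof}
The first statement holds because a matrix is returned only when $R=0$.

Consider a pass with $s\ge1$ and write $G:=U_{m,i}RV_{m,i}$. The coefficient of
$t^s$ in $\Phi_G$ is non-zero and has degree less than $m$ in $x$, so $\alpha$
exists. The polynomial
\[
\Phi_G(\alpha,t)=\alpha^m\det\bigl(I-t(\alpha I-Z_m)^{-1}G\bigr)
\]
has degree $s$. Hence $(\alpha I-Z_m)^{-1}G$ has exactly $s$ non-zero
eigenvalues. So does $BR$, which arises from it by a cyclic permutation of the
factors. Thus $\chi_{BR}=x^{k-s}g$ with $g(0)\ne0$.

The polynomial $1-ug$ is congruent to $0$ modulo $x^k$ and to $1$ modulo $g$.
Therefore $YR=(1-ug)(BR)$ is an idempotent of rank $s$. The next residual is
\[
R-A(I-XA)Y(I-AX)A=R(I-YR).
\]
It annihilates the column space of $YR$, and also every column vector
annihilated by $R$. These two spaces meet trivially, since $YR$ is the identity
on the first and zero on the second. So the rank of the residual drops by at
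least $s$. For a good table $s>\frac18\rank R$ in every pass with $R\ne0$. As
$(7/8)^6<1/2$, the residual is zero after at most $1+6\lceil\log k\rceil$
updates, and the algorithm does not fail.

In one pass, the product $UR$ takes work $O(\nu k^{\theta-1})$. For a given
$m$, each of the $O(\nu/m)$ products $(U_{m,i}R)V_{m,i}$ takes work
$O(km^{\theta-1})$, and by Proposition~\ref{proppencil} the same bound covers
its polynomial $\Phi$. This is $O(\nu km^{\theta-2})$ in all. Since $\theta>2$,
the sum over $m$ is $O(\nu k^{\theta-1})$. The other steps take work
$O(k^\theta)$ by Corollary~\ref{eval}, using
$(\alpha I-Z_m)^{-1}=\sum_{j<m}\alpha^{-j-1}Z_m^j$. A pass has depth
$O(\log^2n)$, and there are $O(\log n)$ passes.
\end{proof}

Rectangular matrices are handled by padding with zeros. In all later algorithms
a failure of Algorithm~\ref{alggen} is passed on as the result. They use the
table in no other way.

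The \emph{greedy basis} of a list of vectors consists of those entries that are
not in the span of their predecessors. We find it by halving, as in Eberly's
randomised algorithm \cite{Eb}.

\begin{Prop}[Linear algebra]\label{linalg}
For matrices with at most $k\le\nu$ rows and columns, each of the following can
be found with work $O(nk^{\theta-1}\log n)$ and depth $O(\log^4n)$: the greedy
basis of the rows, and hence the rank; a basis of the kernel; a solution of a
consistent linear system; and the matrix induced on an invariant subspace with
a given basis.
\end{Prop}

\begin{proof}
Pad $A$ to a square matrix whose size $k$ is a power of two. For $k=1$ a zero
test gives the greedy basis. Otherwise let $A_1$ and $A_2$ be the upper and
lower halves of $A$, and let $X_1$ be a generalised inverse of $A_1$. The
kernel of $I-X_1A_1$ is exactly the row space of $A_1$. So the greedy basis of
$A$ occupies the positions of the greedy bases of $A_1$ and of
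$A_2':=A_2(I-X_1A_1)$.

Let $X_2$ be a generalised inverse of $A_2'$. The rows of the
$\frac k2\times\frac k2$ matrices $A_1X_1$ and $A_2'X_2$ satisfy the same
linear relations as those of $A_1$ and $A_2'$ respectively. We treat these two
matrices recursively and in parallel. Level $j$ of the recursion has depth
$O(\log^3n)$ and work $O(2^jn(k/2^j)^{\theta-1}\log n)$. Summing over $j$ gives
the stated bounds, because $\theta>2$.

Now let $AXA=A$. The kernel of $A$ is the row space of $I-AX$. If $vA=b$ has a
solution, then $bX$ is one. If the rows of $A$ are a basis of an $M$-invariant
subspace, then the induced matrix is $AMX$.
\end{proof}

\section{Order polynomials}\label{ordpoly}

Let $M\in\F^{k\times k}$ with $k\le n$. Let $W_i$ be the submodule generated by
$e_1,\dots,e_i$, with $W_0=0$. In the terminology of \cite{NP}, the
\emph{relative order polynomial} $p_i$ is the monic polynomial of least degree
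with $e_ip_i(M)\in W_{i-1}$. Thus $W_i/W_{i-1}\cong\F[x]/(p_i)$ and
$\sum_i\deg p_i=k$. We find these polynomials by Keller-Gehrig's doubling
method \cite{KG}.

\begin{Prop}[Relative order polynomials]\label{proporder}
The polynomials $p_1,\dots,p_k$ can be computed with work
$O(nk^{\theta-1}\log^2n)$ and depth $O(\log^5n)$.
\end{Prop}

\begin{proof}
List the vectors $e_iM^j$ with $j<h$ in lexicographic order of $(i,j)$, and let
$J_h$ be the set of positions of the greedy basis. Suppose that $j<h$ and
$(i,j)\notin J_h$. Then $e_iM^j$ depends on its predecessors. This relation,
and its product with $M^h$, show that neither $(i,j)$ nor $(i,j+h)$ lies in
$J_{2h}$. So the greedy basis for $2h$ is the greedy basis of a sublist of $2k$
vectors, namely the basis for $h$ together with its image under $M^h$.

Start from the standard basis, with $h=1$, and double $\lceil\log k\rceil$
times, squaring $M^h$ along the way. For $h\ge k$ the greedy basis consists of
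the vectors $e_iM^j$ with $j<\deg p_i$. In this basis $M$ is block triangular,
and its diagonal blocks are the companion matrices of the non-constant $p_i$.
Altogether we apply Proposition~\ref{linalg} $O(\log n)$ times.
\end{proof}

\begin{Lem}[Greatest common divisors]\label{gcd}
Let $a,b$ be monic, with $\deg a\le k\le n$ and $\deg b\le2k$. Then $\gcd(a,b)$
and $\lcm(a,b)$ can be computed with work $O(nk^{\theta-1}\log n)$ and depth
$O(\log^4n)$.
\end{Lem}

\begin{proof}
Compute the remainders of $x^jb$ modulo $a$, for $0\le j\le\deg a$, in
parallel. The first linear relation among them, found by
Proposition~\ref{linalg}, gives the monic polynomial $c$ of least degree with
$a\mid cb$. Then $\gcd(a,b)=a/c$ and $\lcm(a,b)=cb$.
\end{proof}

\section{Computing minimal polynomials}\label{minpoly}

The main algorithm divides the problem by splitting a polynomial that
annihilates $M$. The two factors need not be coprime.

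\begin{Lem}[Kernel and image]\label{split}
Let $M$ have invariant factors $f_i$, and let $g$ be monic. The actions of $M$
on the kernel and on the image of $g(M)$ have invariant factors $\gcd(f_i,g)$
and $f_i/\gcd(f_i,g)$ respectively.
\end{Lem}

\begin{proof}
On $\F[x]/(f_i)$, multiplication by $g$ has cyclic kernel and cyclic image,
with the stated orders. Both lists are divisibility chains, since $\min(e,c)$
and $e-\min(e,c)$ are non-decreasing functions of the multiplicity $e$.
\end{proof}

Call a monic divisor $g$ of $a$ \emph{balanced} if
$\frac13\deg a\le\deg g\le\frac23\deg a$. We shall see that the relative order
polynomials either lead to a balanced divisor, or show that the module is free
over a large factor of $a$.

\begin{algorithm}[ht]
\caption{\quad\textsc{InvFactors}}\label{alginv}
\begin{algorithmic}
\STATE \textbf{Input:} $M\in\F^{k\times k}$ and a monic $a$ with $a(M)=0$,
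where $k\le n$ and $\deg a\le n$. In the initial call $a:=\chi_M$, computed by
Corollary~\ref{eval}.
\STATE \textbf{Output:} The invariant factors of $M$, or \textsc{Fail}.
\STATE \textbf{if} $k=0$ \textbf{then return} the empty list
\STATE $\delta:=\deg a$;\quad compute the relative order polynomials
$p_1,\dots,p_k$
\STATE $r_i:=p_i$ if $\deg p_i\le\delta/2$, and $r_i:=a/p_i$ otherwise
\STATE $g:=\lcm(r_1,\dots,r_k)$, computed along a binary tree of height
$\lceil\log k\rceil$
\STATE repeat $\lceil\log\delta\rceil$ times: $g:=\gcd(a,g^2)$
\STATE \textbf{if} a divisor of $a$ formed in the last three lines is balanced
\textbf{then} $g:=$ the first such divisor
\STATE $M',M'':=$ the matrices induced by $M$ on the kernel and on the image of
$g(M)$
\STATE \textbf{in parallel:}
\STATE \quad $(f_i'):=\textsc{InvFactors}(M',g)$
\STATE \quad \textbf{if} $g$ is balanced \textbf{then}
$(f_i''):=\textsc{InvFactors}(M'',a/g)$
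\STATE \quad \textbf{else} $(f_i''):=$ the list of $\rank g(M)/\deg(a/g)$
copies of $a/g$
\STATE \textbf{return} the list of products $(f_i'f_i'')$
\end{algorithmic}
\end{algorithm}

\begin{Prop}[Correctness and complexity of Algorithm~\ref{alginv}]
\label{propinv}
Any list returned by Algorithm~\ref{alginv} is the list of invariant factors of
$M$. If the table is good, the algorithm never fails. It has work
$O(n^\theta\log^3n)$ and depth $O(\log^6n)$.
\end{Prop}

\begin{proof}
Let $k\ge1$, so that $\delta\ge1$. Since $a(M)=0$, each $p_i$ divides $a$, and
hence so does every value of $g$. We have $g(M')=0$ and $(a/g)(M'')=0$, so the
recursive calls receive valid input. If $g$ is balanced, correctness follows
from Lemma~\ref{split} by induction on $\delta$.

Suppose that no balanced divisor is met. Each $r_i$ has degree at most
$\delta/2$, and so less than $\delta/3$. The degree of each later divisor is at
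most twice the largest degree of an earlier one. By induction it is less than
$2\delta/3$, and so less than $\delta/3$. In particular $\deg g<\delta/3$ at
the end.

The final $g$ is the greatest common divisor of $a$ and a power of
$\lcm(r_1,\dots,r_k)$ with exponent at least $\delta$. Hence $b:=a/g$ is
coprime to $g$ and to every $r_i$. If $r_i=p_i$, then $\gcd(p_i,b)=1$. If
$r_i=a/p_i$, then $b$ divides $p_ir_i$ and so divides $p_i$.

As $\F[x]/(a)\cong\F[x]/(g)\times\F[x]/(b)$, the image of $g(M)$ is the
$\F[x]/(b)$-component of $\F^k$. Taking this component is an exact operation.
So the $W_i$ induce a filtration of the image with factors
$\F[x]/(\gcd(p_i,b))$, each of which is zero or free of rank one over
$\F[x]/(b)$. An extension of free modules is free, so the image is a free
$\F[x]/(b)$-module. This justifies the list $(f_i'')$, and Lemma~\ref{split}
again proves correctness. Failure can arise only in Algorithm~\ref{alggen},
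which does not fail with a good table.

For the cost, give a call the size $l:=\max(k,\delta)\le n$. Since
$\deg r_i\le\deg p_i$, the degrees on any level of the binary tree sum to at
most $k$. By Corollary~\ref{eval}, Propositions~\ref{linalg}
and~\ref{proporder} and Lemma~\ref{gcd}, a call therefore has work
$O(nl^{\theta-1}\log^2n)$ and depth $O(\log^5n)$, not counting its recursive
calls.

Each recursive call has a polynomial of degree at most $2\delta/3$, so there
are $O(\log n)$ levels of recursion. On each level the dimensions sum to at
most $n$, and so do the degrees. The sizes thus sum to at most $2n$, and the
level has work $O(n^\theta\log^2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, apart from (c)]
If $|\F|\ge1024n^2$, then $|\F|\ge64\nu^2$ because $\nu<4n$. In this case all
assertions, including (a) and (b), follow from Propositions~\ref{propgood}
and~\ref{propinv}.

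Otherwise let $\mathbb E$ be the smallest extension of $\F$ with at least
$1024n^2$ elements. It has degree $e=O(\log n)$ and size $O(n^4)$. Invariant
factors do not change under field extension, so we may run the algorithm over
$\mathbb E$ with a table over $\mathbb E$. We add to the table a defining
polynomial for $\mathbb E$ and the remainders of the first $2e$ monomials
modulo this polynomial. The table then consists of $O(n^2\log n)$ elements
of $\F$.

A ring operation or zero test in $\mathbb E$ has work $O(\log^2n)$ and depth
$O(\log n)$ over $\F$. The only inversions are those of $\alpha$ and $g(0)$ in
each pass of Algorithm~\ref{alggen}. By repeated squaring they need $O(\log n)$
multiplications in $\mathbb E$, which is within the cost of the pass. So the
work is $O(n^\theta\log^5n)$ and the depth is $O(\log^7n)$. Part (a) follows
from Propositions~\ref{propgood} and~\ref{propinv}, applied to $\mathbb E$.
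\end{proof}

\section{Working without a table}\label{notable}

The table serves only to produce the matrix $B$ in Algorithm~\ref{alggen}. In a
formally real field a non-empty sum of non-zero squares is never zero. There
the transpose can be used instead, as was observed for the rank by Ibarra,
Moran and Rosier \cite{IMR}.

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Over a formally real field, $R^TRv=0$ implies $Rv=0$ for a column vector $v$.
So $\rank R^TR=\rank R$ for every matrix $R$. Applying this to $R$ and to the
symmetric matrix $C:=R^TR$ gives $\rank C^2=\rank C=\rank R$. Hence $C$ has
exactly $\rank R$ non-zero eigenvalues.

Take $B:=R^T$ in Algorithm~\ref{alggen}, and read $s$ off from $\chi_{BR}$. By
the proof of Proposition~\ref{propgen}, the residual vanishes after a single
update. A generalised inverse is thus found with work $O(k^\theta)$ and depth
$O(\log^2n)$. This saves a factor $\log n$ in both bounds of
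Proposition~\ref{propgen}, and therefore in both bounds of
Proposition~\ref{propinv}.
\end{proof}

\begin{remark}[Drawing the table]
Over any field, Theorem~\ref{main}(a) gives a Las Vegas procedure: draw a
table, and replace it only if a failure is reported. With probability at least
$1-2^{-n}$ the first table is never replaced. This holds however many matrices
are processed, and even if they are chosen with knowledge of the table.
\end{remark}

\begin{remark}[What remains open]
One would like the conclusion of Theorem~\ref{main}(c) for every field, and we
have not proved this. In particular, over finite fields we can neither
construct nor recognise a good table deterministically in polynomial time. By
the proofs above, it would suffice to have a uniform algorithm that, given
$R\in\F^{n\times n}$, finds $B$ such that $BR$ has at least
$(\rank R)/(\log n)^{O(1)}$ non-zero eigenvalues, with work
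$n^\theta(\log n)^{O(1)}$ and polylogarithmic depth.
\end{remark}

\end{document}
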